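\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\addvspace{0.1cm}\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\w{\wedge}
\def\RR{\mathbb R}
\def\HH{\mathbb H}
\def\Sph{\mathbb S}
\def\T{\mathcal T}
\def\E{\mathcal E}
\def\N{\mathcal N}
\def\conv{\operatorname{conv}}
\def\Hess{\operatorname{Hess}}

\begin{document}

\title{M\"obius invariant energies and Gauss-Bonnet formulas\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We renormalize the measure of the codimension two spheres linked with a closed submanifold of $\RR^n$ of any dimension. This gives a M\"obius invariant energy, whose sharp lower bound is attained exactly by the submanifolds with the spherical two-piece property. The energy is the term at infinity in a Gauss-Bonnet formula for complete submanifolds of hyperbolic space, of any dimension and codimension. We also extend the theorem of O'Hara and Solanes on linked circles to Weil-Petersson curves in $\RR^n$, and show that this regularity is optimal.
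\end{abstract}

\section{Introduction}

Given a closed curve $K\subset\RR^3$ of class $C^2$ and length $L(K)$, O'Hara and Solanes \cite{OS1} renormalized the measure of the circles $\gamma$ linked with $K$, and proved that
\begin{equation}\label{os}
E(K)=\lim_{\e\to0}\left(\frac{3\pi L(K)}{8\e}-\frac{3}{16\pi}\int_{r>\e}\lambda^2(\gamma,K)\,d\gamma\right)
=-\frac12\int_{K\times K}\cos\tau\sin\theta_p\sin\theta_q\frac{dpdq}{|q-p|^2}.
\end{equation}
Here $r$ is the radius and $\lambda$ is the linking number. The angles between the chord and the two tangents are $\theta_p,\theta_q$, and $\tau$ is the angle between the oriented planes that the chord spans with them. They showed that $E(K)$ is M\"obius invariant, and that it enters a Gauss-Bonnet formula for surfaces in $\HH^4$ which are $C^2$ up to the ideal boundary and meet it orthogonally. This is a M\"obius analogue of the area of Banchoff and Pohl \cite{BP}. The formula in $\HH^3$ is due to Solanes \cite{So2}. In the present paper we remove the restrictions on the dimensions, and we find the exact regularity needed for curves.

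Several related results are known. Regularized Riesz energies are M\"obius invariant for smooth closed submanifolds of odd dimension, and for smooth domains of even dimension \cite{OS2}. Gauss-Bonnet formulas for the renormalized area appear in \cite{AM} for surfaces, and in \cite{CKLTY} for even dimensional minimal submanifolds with smooth ideal boundary. Bishop \cite{Bi} characterized the Weil-Petersson curves as those with arc-length parametrization in $H^{3/2}$, and also as the ideal boundaries of surfaces of finite total curvature. For Jordan curves in the plane, Martino \cite{Ma} expressed $E(K)$ through the Grunsky operator and thereby extended it to the Weil-Petersson class.

\bigskip
Our results are the following. Let $\mu$ be the invariant measure, normalized as in \eqref{mu}, on the totally geodesic planes $\ell\subset\HH^{n+1}$ of codimension two, or equivalently on the $(n-2)$-spheres $\sigma=\partial_\infty\ell$ of $\RR^n$. Let $S\subset\HH^{n+1}$ be a complete submanifold of dimension $k$, with $2\le k\le n$, and with a topologically embedded ideal boundary $M$. Suppose that its second fundamental form $A$ tends to $0$ at infinity and that $\int_S|A|^k<\infty$. Then (cf. Theorem \ref{gb})
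\begin{equation}\label{gbintro}
\frac1{\mathrm{vol}(\Sph^n)}\int_{N^1S}\kappa=\chi(S)-1+\frac12\int\big(\chi(\ell\cap S)-\chi(\ell\cap Q)\big)\,d\mu,
\end{equation}
where $\kappa$ is the Lipschitz-Killing curvature and $Q$ is the convex hull of $M$. Both integrals converge absolutely. No differentiability is required at infinity, and the exponent $k$ cannot be raised.

Let now $M\subset\RR^n$ be a closed $C^2$ submanifold of any dimension $1\le m\le n-1$. We call $\sigma$ \emph{linked} with $M$ unless $M$ can be contracted to a point in the complement of $\sigma$. We call it \emph{split} from $M$ if it lies in a round ball disjoint from $M$. With $V_j(M)$ the intrinsic volumes and $c_j$ explicit constants, we prove (cf. Theorem \ref{energy})
\begin{align*}
\E(M)&:=\lim_{\e\to0}\Big(\sum_{j=1}^m\frac{c_jV_j(M)}{\e^j}-\mu\{\sigma\text{ linked with }M,\ r>\e\}\Big)\\
&\phantom{:}=2-\chi(M)+\mu\{\sigma\text{ neither linked with nor split from }M\}<\infty .
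\end{align*}
So $\E(M)$ is M\"obius invariant, with no condition on the parity of $m$. Moreover
\[
\E(M)\ge2-\chi(M),
\]
with equality if and only if $M$ has Banchoff's spherical two-piece property (cf. Theorem \ref{bound}). For planar Jordan curves $E=\frac{\pi^2}4\E$. For space curves $E$ is unbounded below \cite{OS1}, and we see that counting the linked circles without multiplicity restores a sharp bound.

Finally let $K\subset\RR^n$ be a rectifiable knot or link, and let $[\sigma]$ be the flat disc bounded by $\sigma$. The integral of $\#([\sigma]\cap K)-\lambda^2(\sigma,K)$, which underlies \eqref{os}, converges absolutely if and only if $K$ is Weil-Petersson. In that case \eqref{os}, the M\"obius invariance and the Gauss-Bonnet formula of \cite{OS1} all hold (cf. Theorem \ref{wp} and Corollary \ref{gbwp}). For planar Jordan curves this overlaps with \cite{Ma}.

The convex hull and the non-split pairs of points were used for planar domains in \cite{So2,OS1}, and a similar measure of non-trivial spheres of a knot is studied in \cite{LO}. The new step here is to compare $S$ with its convex hull by Morse theory, which gives both \eqref{gbintro} and the convergence. We do not know whether the hypothesis $|A|\to0$ can be dropped. For minimal submanifolds it follows from the integral condition \cite{Ol}.

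\section{Spheres of codimension two}

Throughout, $n\ge2$. We write $\omega_j$ for the volume of the unit ball of $\RR^j$ and $O_j$ for that of $\Sph^j$, so that $O_n=2\pi\omega_{n-1}$. The letter $C$ denotes positive constants, which may depend on the submanifold considered. The hyperbolic distance is $d$. The hyperbolic metric, and the Minkowski product of the hyperboloid model, are written $\langle\ ,\ \rangle$. Euclidean products are written with a dot.

\subsection{The invariant measure}

Let $x\in\ell$, and let $\xi,v,e_1,\dots,e_{n-1}$ be an orthonormal frame at $x$ with $\xi,v$ normal to $\ell$. The invariant measure on unoriented planes of codimension two is (cf. \cite[Ch.~17]{San})
\begin{equation}\label{mu}
d\mu=\frac{4n}{O_nO_{n-1}}\Big|\langle dx,\xi\rangle\w\langle dx,v\rangle\w\bigwedge_{i=1}^{n-1}\langle\nabla\xi,e_i\rangle\w\langle\nabla v,e_i\rangle\Big|.
\end{equation}
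In the half-space model, $\sigma=\partial_\infty\ell$ bounds a flat disc $[\sigma]\subset\RR^n$ with center $c$, radius $r$ and unit normal $u$. In the Klein model $\ell=\pi_P^{-1}(p)$, where $\pi_P$ is the orthogonal projection onto a linear $2$-plane $P\subset\RR^{n+1}$, and $p\in P$. In these coordinates
\begin{equation}\label{coord}
d\mu=\frac{n}{\pi\omega_{n-1}}\frac{dr\,dc\,du}{r^{n+1}}=\frac n\pi\,w(|p|)\,dp\,dP,\qquad w(t)=(1-t^2)^{-(n+2)/2}.
\end{equation}
Here and below, $dP$ and the measure $du$ on a unit sphere are invariant probability measures. For $n=3$, integration against $d\mu$ is integration against $\frac3{4\pi^3}d\gamma$, with $d\gamma$ the measure on oriented circles in \eqref{os}.

\subsection{Total curvature of compact sets}

Let $X$ be a compact $C^2$ manifold, possibly with boundary, immersed in $\HH^{n+1}$. Let $N^1X$ consist of the unit normals at interior points, together with the unit normals to $\partial X$ that point out of $X$. Put $\kappa(x,\xi)=\det(-A_\xi)$, where $A_\xi$ is the second fundamental form of $X$, or of $\partial X$, in the direction $\xi$. The \emph{total curvature} of $X$ is
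\[
\T(X)=\frac1{O_n}\int_{N^1X}\kappa .
\]
In the Klein model, the oriented hyperplane through $x$ normal to $\xi$ has a euclidean unit normal $u$, and we also write $(x,u)\in N^1X$. For almost every $u$ there are finitely many such points $x$, and they are non-degenerate critical points of $x\cdot u$. Their signs $i(x,u)=\operatorname{sign}\kappa$ add up to $\chi(X)$. We have
\begin{equation}\label{J}
\T(X)=\int_{\Sph^n}\sum_x i(x,u)J(x,u)\,du,\qquad J(x,u)=\frac{\sqrt{1-|x|^2}}{(1-(x\cdot u)^2)^{(n+1)/2}}.
\end{equation}
Indeed, in the hyperboloid model the map $(x,\xi)\mapsto\xi$ has Jacobian $|\kappa|$, and $\xi=(h,u)/\sqrt{1-h^2}$ with $h=x\cdot u$. Then $dh=x\cdot du$, and the metric
$\langle d\xi,d\xi\rangle=|du|^2/(1-h^2)-dh^2/(1-h^2)^2$
has $J$ times the volume element of $\Sph^n$. The same argument applies to any measurable part of $N^1X$.

If $X$ is a compact convex set, we define $\T(X)$ by \eqref{J}. The sum then has a single term, with $i=1$, at the point where $x\cdot u$ is maximal. This point is unique for almost every $u$.

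The next formula is known for smooth domains \cite{So1}. We include a proof that covers the sets we need. It uses pencils of hyperplanes, as in Teufel's work \cite{Te}.

\begin{proposition}\label{compact}
If $X$ is a compact immersed manifold as above, or a compact convex subset of $\HH^{n+1}$, then $\chi(\ell\cap X)$ is integrable and
\[
\T(X)=\chi(X)+\frac12\int\chi(\ell\cap X)\,d\mu .
\]
\end{proposition}
\begin{proof}
For almost every $\ell=\pi_P^{-1}(p)$ we have
\begin{equation}\label{pencil}
2\big(\chi(X)-\chi(\ell\cap X)\big)=\sum i(x,u),
\end{equation}
where the sum is over the $(x,u)\in N^1X$ with $u\in P$ and $x\cdot u=p\cdot u$. This is clear for convex sets. For manifolds, remove from $X$ a thin tube around $\ell\cap X$. What remains has Euler characteristic $\chi(X)-\chi(\ell\cap X)$. The polar angle of $\pi_P(x)-p$ is a circle valued Morse function on it, with no critical points on the new boundary. Counting the critical points of this function and of its opposite gives \eqref{pencil}.

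Let $X\subset\{|x|<t_0\}$ with $t_0<1$, and replace $w$ by $0$ beyond $t_0$. Let $u,v$ be an orthonormal basis of $P$ rotating with angle $\vartheta$, and put $h=x\cdot u$, $b=x\cdot v$. Along a branch of critical points $dh/d\vartheta=b$, so the map $(\vartheta,s)\mapsto p=hu+sv$ has Jacobian $|s-b|$. By Sard's theorem, degenerate critical points affect only a null set of planes. We integrate \eqref{pencil} against $w\,dp$, using the area formula, the equality $\sum i=\chi(X)$, and
\[
\frac12\int_\RR|s-b|\,w(\sqrt{h^2+s^2})\,ds=\int_{|h|}^{t_0}tw(t)\,dt+\int_0^{|b|}(|b|-s)\,w(\sqrt{h^2+s^2})\,ds .
\]
The result is
\[
\int_P\chi(\ell\cap X)\,w\,dp=\int_0^{2\pi}\sum_xi(x,u)\left[\frac{(1-h^2)^{-n/2}-1}{n}-(1-h^2)^{-n/2}\,g\Big(\frac b{\sqrt{1-h^2}}\Big)\right]d\vartheta,
\]
where $g''(t)=(1-t^2)^{-(n+2)/2}$ and $g(0)=g'(0)=0$. The mean of $v_1^{2j}$ over $v\in\Sph^{n-1}$ is $(\frac12)_j/(\frac n2)_j$, in Pochhammer's notation. Comparing power series, the mean of $g(av_1)$ is $(1-\sqrt{1-a^2})/n$. We take $a^2=(|x|^2-h^2)/(1-h^2)$ and find that the mean of the bracket over $v\perp u$ is $(J(x,u)-1)/n$. Now \eqref{coord} and \eqref{J} give the formula.
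\end{proof}

\subsection{Convex hulls of ideal sets}

Let $M\subset\Sph^n=\partial_\infty\HH^{n+1}$ be compact, with at least two points. Let $Q=\conv M$, taken in the closed Klein ball.

\begin{definition}\rm
A sphere $\sigma$ is \emph{split} from $M$ if some closed round ball of $\Sph^n$ contains $\sigma$ and misses $M$. It is \emph{linked} with $M$ if it meets $M$, or if the inclusion of $M$ in $\Sph^n\setminus\sigma\simeq\Sph^1$ is not null-homotopic. We put $\Lambda(\sigma,M)=1$ in this case, and $\Lambda(\sigma,M)=0$ otherwise. Finally
\[
\N(M)=\mu\{\sigma\text{ neither linked with nor split from }M\}.
\]
\end{definition}

Clearly $\N(M)$ is M\"obius invariant, and split spheres are not linked. By separation of convex sets, for almost every $\ell$ the number $\chi(\ell\cap Q)$ is $0$ if $\sigma$ is split and $1$ if it is not. Hence
\begin{equation}\label{N}
\N(M)=\int\big(\chi(\ell\cap Q)-\Lambda(\sigma,M)\big)\,d\mu .
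\end{equation}

\begin{lemma}\label{hull}
Let $X\subset\HH^{n+1}$ be compact, let $Q'=\conv(M\cup X)$, and let $x(u)$ be the point of $Q'$ where $x\cdot u$ is maximal. Then
\[
\frac12\int\big(\chi(\ell\cap Q')-\chi(\ell\cap Q)\big)\,d\mu=\int_{\{x(u)\in X\}}J(x(u),u)\,du .
\]
\end{lemma}
\begin{proof}
Let $q(u)$ be the corresponding point of $Q$. For almost every $u$ we have $q(u)\in M$, and either $x(u)=q(u)$ or $x(u)\in X$. Proposition \ref{compact}, applied to $tQ'$ and $tQ$ with $t<1$, gives
\[
\frac n{2\pi}\iint_{\pi_PQ'\setminus\pi_PQ}t^2w(t|p|)\,dp\,dP=\int_{\{x(u)\in X\}}\big(J(tx(u),u)-J(tq(u),u)\big)\,du .
\]
Let $t\to1$. On the left we use monotone convergence. On the right, fix $q_0\in Q$ with $|q_0|<1$. Since $q_0\cdot u\le q(u)\cdot u\le x(u)\cdot u$, both heights stay away from $\pm1$. So $J(tq(u),u)\to0$ and $J(tx(u),u)\to J(x(u),u)$ uniformly.
\end{proof}

\section{Submanifolds with asymptotically geodesic ends}

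\begin{definition}\label{ends}\rm
Let $2\le k\le n$, and let $S$ be a $k$-manifold whose boundary is compact or empty. A $C^2$ immersion of $S$ in $\HH^{n+1}$ has \emph{asymptotically geodesic ends on} $M\ne\emptyset$ if
\begin{enumerate}
\item[i)] $\overline S=S\sqcup M$ is a compact topological manifold with boundary $\partial S\sqcup M$,
\item[ii)] the immersion extends continuously to $\overline S$ and embeds $M$ in $\partial_\infty\HH^{n+1}$, and
\item[iii)] the operator norm $|A|$ tends to $0$ at infinity, and $\int_S|A|^k<\infty$.
\end{enumerate}
\end{definition}

In the half-space model, with height $t$ and vertical unit vector $e_{n+1}$, one has
\begin{equation}\label{Aeuc}
|A|\le t\,|A_{\rm euc}|+|e_{n+1}^\perp|,\qquad dS=t^{-k}dS_{\rm euc}.
\end{equation}
If $\overline S$ is $C^2$ and orthogonal to the ideal boundary, then $|A|=O(t)$ and iii) holds. Thus the cone-like ends of \cite{OS1,So2}, over disjoint curves, are a particular case.

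We now use the hyperboloid model. For $x,y\in S$ write $y=\cosh d\;x+\sinh d\;u_{xy}$, where $d=d(x,y)$ and $u_{xy}$ is the unit vector at $x$ pointing to $y$. Let $y^\perp(x)$ and $y^\top(x)$ be the components of $y$ in $N_xS$ and $T_xS$. Define
\[
\Theta(x)=\sup_{y\in S\setminus\{x\}}\frac{|y^\perp(x)|}{\cosh d-1}=\sup_{y\in S\setminus\{x\}}\frac{|u_{xy}^\perp|}{\tanh(d/2)},
\]
with $\Theta=\infty$ at multiple points. Letting $y\to x$ shows that $|A|\le\Theta$. This function is a hyperbolic version of the global tangent-point curvature studied in \cite{KSM}.

Differentiating $\langle y,\nu\rangle$ for a parallel normal field $\nu$ gives
\begin{equation}\label{grad}
\big|\nabla|y^\perp|\big|\le|A|\,|y^\top|\le|A|\sinh d(\cdot,y).
\end{equation}
Let us apply this to a unit speed curve $c$ of curvature at most $\e\le1/4$, with $y=c(0)$. If $\alpha$ is the angle between $c'$ and the radial direction from $y$, then $(\sinh d\,\sin\alpha)'\le\e\sinh d\,|\cos\alpha|$. Hence $\sin\alpha\le\e\tanh(d/2)$. The direction from $c(0)$ to $c(s)$ moves with speed $\sin\alpha/\sinh d$, so
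\begin{equation}\label{curve}
\frac{d}{ds}\,d(c(0),c(s))\ge\sqrt{1-\e^2},\qquad \angle\big(c'(0),u_{c(0)c(s)}\big)\le2\e .
\end{equation}

\begin{proposition}\label{theta}
If $S$ has asymptotically geodesic ends, then $\Theta$ tends to $0$ at infinity, and $\Theta^k$ is integrable outside a compact set.
\end{proposition}
\begin{proof}
We say \emph{far out} for ``outside a large enough compact set''. We write $\|x-y\|$ for the euclidean distance in the Poincar\'e ball, and $\rho$ for the hyperbolic distance to a fixed point of $S$.

\emph{Step 1.} Given a compact set $X\subset S$, there is $\delta>0$ such that any $x,y\in S$, with $x$ far out and $\|x-y\|\le\delta$, are joined by a geodesic of $S$ that avoids $X$.

We may assume $\partial S\subset X$ and $|A|\le1/4$ outside $X$. Given $q\in M$, choose a unit spacelike vector $v$ such that $h=\langle\cdot,v\rangle$ defines a neighborhood $\{h\le1\}$ of $q$ missing $X$. On $S$ we have $\Hess h=h\langle\ ,\ \rangle+\langle A,v\rangle$, and $|\langle A,v\rangle|\le|A|\sqrt{1+h^2}$. Hence $S\cap\{h\le1\}$ has strictly convex boundary, and two interior points of one of its components are joined in it by a geodesic. By i) and ii), all the points of $S$ close enough to $q$ lie in one component. The claim follows by compactness of $M$.

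Let $\Theta_\delta(x)$ be the supremum defining $\Theta(x)$, restricted to $\|x-y\|\le\delta$. If $|A|\le\e$ outside $X$, we integrate \eqref{grad} along these geodesics and use \eqref{curve}. This gives $\Theta_\delta\le2\e$ far out. For small $\delta$ there is $y\in S$ with $\|x-y\|=\delta$, and the set $\{z:\|x-z\|\ge\delta\}$ is seen from $x$ within an angle $C_\delta e^{-\rho(x)}$. Therefore, far out,
\begin{equation}\label{far}
\Theta\le3\Theta_\delta+C_\delta e^{-\rho}.
\end{equation}
As $\e$ is arbitrary, $\Theta\to0$. Also, for fixed $r$ and $x$ far out, $S\cap B(x,r)$ lies in the intrinsic ball of radius $2r$ around $x$, where $|A|$ is small. So it is a graph of small slope over its tangent plane. Such sets have uniformly bounded volume, and the euclidean Poincar\'e and maximal inequalities hold on them with uniform constants.

\emph{Step 2.} With $p=k-\frac12$ we have
\begin{equation}\label{growth}
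\sup_{x\in S}\int_Se^{-p\,d(x,z)}\,dz<\infty .
\end{equation}
Indeed, the function $F=\cosh d(x,\cdot)$ on $S$ satisfies
\[
\Delta F=kF-\langle x,\operatorname{tr}A\rangle\le k(1+\Theta^2)F,\qquad|\nabla F|^2=F^2-1-|x^\perp|^2\ge(1-\Theta^2)F^2-1 .
\]
So $\operatorname{div}(F^{-p-1}\nabla F)\le-\frac14F^{-p}$ outside a fixed compact set and a ball $B(x,r)$ of fixed radius. On these two sets the divergence is bounded above, uniformly in $x$. Multiply by a compactly supported non-increasing function of $F$ and integrate by parts. The term with the derivative of the cutoff has the favorable sign, and the term on $\partial S$ is bounded. This gives $\int_SF^{-p}\le C$.

\emph{Step 3.} Fix $\e$ so small that $a=\sqrt{1-\e^2}>p/k$, and take $X$ large and $\delta$ as in Step 1. Let $\mathcal M$ be the maximal operator on $S$ for balls of radius at most $10$. Put $A^*=(\mathcal M|A|^{3k/4})^{4/(3k)}$. By the maximal theorem, $A^*\in L^k$ far out. Let $x$ be far out, $\|x-y\|\le\delta$, $D=d(x,y)$ and $\phi=|y^\perp|$, so that $\phi(y)=0$.

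If $D\le1$, the usual potential estimate for $|\phi(x)-\phi(y)|$ and \eqref{grad} give
\[
\phi(x)\le C\int_{S\cap B(x,5D)}|A|(z)\big(D\,d(x,z)^{1-k}+d(y,z)^{2-k}\big)\,dz\le CD^2A^*(x).
\]
For the second term we used H\"older's inequality, which applies since $3k/4>k/2$.

If $D>1$, take points $z_0=x,z_1,\dots,z_l=y$ on the geodesic of Step 1, at arc-lengths $s_j$ spaced between $1/2$ and $1$. Let $\phi_j$ be the mean of $\phi$ on $S\cap B(z_j,1)$, and let $a_j$ be the $L^k$ norm of $|A|$ on $S\cap B(z_j,10)$. By \eqref{curve}, $d(z_j,y)\le D-as_j$. Hence \eqref{grad} and the Poincar\'e inequality give
\[
|\phi(x)-\phi_0|\le Ce^DA^*(x),\qquad|\phi_j-\phi_{j+1}|\le Ce^{D-as_j}a_j,\qquad\phi_l\le Ce^{D-as_l}a_l .
\]
Since $a>p/k$, we have $\sum_je^{-as_j}a_j\le C\sup_je^{-ps_j/k}a_j$. Also $d(x,z_j)\le s_j$. The two cases together give
\[
\Theta_\delta(x)^k\le CA^*(x)^k+C\int_Se^{-p\,d(x,z)}|A|^k(z)\,dz .
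\]
By \eqref{growth}, the right hand side and $e^{-k\rho}$ are integrable far out. We conclude by \eqref{far}.
\end{proof}

\section{Gauss-Bonnet theorem for complete submanifolds}

Since $|\kappa|\le|A|^k$ at interior points, the total curvature $\T(S)=O_n^{-1}\int_{N^1S}\kappa$ converges absolutely. As before, $N^1S$ includes the outward normals along $\partial S$, if there are any.

\begin{theorem}\label{gb}
Let $S$ have asymptotically geodesic ends on $M$, and let $Q=\conv M$. For almost every $\ell$, the section $\ell\cap S$ has the homotopy type of a compact manifold with boundary. The function $\chi(\ell\cap S)-\chi(\ell\cap Q)$ is integrable, and
\[
\T(S)=\chi(S)-1+\frac12\int\big(\chi(\ell\cap S)-\chi(\ell\cap Q)\big)\,d\mu .
\]
Moreover $\N(M)<\infty$.
\end{theorem}
\begin{proof}
Fix $o\in S$ and put
\[
\rho=d(o,\cdot),\quad S_R=S\cap\{\rho\le R\},\quad M_R=S\cap\{\rho=R\},\quad Q_R=\conv S_R,\quad Q_R'=\conv(M\cup S_R).
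\]
Choose $R_0\geq1$ so that $\partial S\subset\{\rho<R_0\}$, and so that on $\{\rho\ge R_0\}$ we have $\Theta\le1/4$ and $\Theta^k$ is integrable. There the normal part of the radial field $\partial_\rho$ has length $|u_{xo}^\perp|\le\Theta$. Thus $\partial_\rho=a\eta+\partial_\rho^\perp$, with $a\ge1/2$ and $\eta$ the outer unit conormal of $S_{\rho(x)}$. In particular $\chi(S_R)=\chi(S)$ for $R\ge R_0$.

\emph{Step 1: good and bad normals.} The outward normals of $S_R$ at $x\in M_R$ are
\[
\xi=\cos\theta\,\nu+\sin\theta\,\eta,\qquad\nu\in N_x^1S,\quad0<\theta\le\pi/2 .
\]
We call $\xi$ \emph{good} if $\sin\theta>2\Theta(x)$, and \emph{bad} otherwise. We claim that a good $\xi$ has two properties:
\begin{enumerate}
\item[(a)] $\langle y,\xi\rangle<0$ for every $y\in S_R\setminus\{x\}$,
\item[(b)] $\langle u_{xq},\xi\rangle>0$ for some $q\in M$.
\end{enumerate}
For (a), write $d=d(x,y)$. From $\cosh\rho(y)=\cosh R\cosh d+\sinh R\,\langle y,\partial_\rho\rangle\le\cosh R$ we get $\langle y,\partial_\rho\rangle\le-(\cosh d-1)$. By the definition of $\Theta$ it follows that $\langle y,\eta\rangle\le-\frac12(\cosh d-1)$, and then $\langle y,\xi\rangle\le(\Theta-\frac12\sin\theta)(\cosh d-1)<0$.

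For (b), follow a geodesic of $S$ from $x$ in the direction $\eta$. Along it $\cosh\rho$ is convex and increasing, so it stays where $|A|\le1/4$ and accumulates at some $q\in M$. By \eqref{curve}, $\langle u_{xq},\eta\rangle\ge1/2$. Also $|u_{xq}^\perp|\le\Theta(x)$, and (b) follows.

The second fundamental form of $M_R$ in the direction $\xi$ is the restriction of $\cos\theta\,A_\nu-a^{-1}\sin\theta\,\Hess\rho$. For bad $\xi$ its norm is at most $C\Theta$. The bad normals at $x$ have measure at most $C\Theta$. Therefore
\begin{equation}\label{bad}
\int_{\text{bad normals along }M_R}|\kappa|\le C\Theta_R,\qquad\text{where }\Theta_R=\int_{M_R}\Theta^k .
\end{equation}
By the coarea formula $\int_{R_0}^\infty\Theta_R\,dR<\infty$. From now on, limits in $R$ are taken along a sequence $R\to\infty$ for which $\Theta_R\to0$.

\emph{Step 2: Morse theory on the sections.} Almost every $\ell$ is transverse to $S$ and to $\partial S$. A point $x\in\ell\cap S$ with $R=\rho(x)>R_0$ is critical for $\rho|_{\ell\cap S}$ exactly when some outward normal $\xi$ of $S_R$ at $x$ is orthogonal to $\ell$. This $\xi$ is unique, and we call $x$ good or bad accordingly. For $k=2$, every such point is critical, with index $0$.

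Consider the triples $(x,\xi,v)$ with $v$ a unit vector orthogonal to $\xi$, and send each one to the plane through $x$ orthogonal to $\xi$ and $v$. This is a $C^1$ map between manifolds of dimension $2n$. We compute its Jacobian from \eqref{mu}. The forms $\langle\nabla v,e_i\rangle$ give the measure of $v$, and $\langle dx,\xi\rangle$ gives $\sin\theta$ times arc-length along $\eta$. The remaining forms give the determinant obtained from that of $\nabla\xi$ on $N^1M_R$ by replacing the row $\langle\nabla\xi,v\rangle$ with $\langle dx,v\rangle$. So the Jacobian is a constant times
\[
\sin\theta\,\big|\langle\operatorname{adj}(A_\xi)v^\top,v^\top\rangle\big|,
\]
where $A_\xi$ is the form of $M_R$, of size $k-1$, and $v^\top$ is the projection of $v$ to $T_xM_R$. The Hessian of $\rho|_{\ell\cap S}$ at $x$ is a non-zero multiple of the restriction of $A_\xi$ to $T_xM_R\cap v^\perp$. By Sard's theorem, the critical points are therefore non-degenerate for almost every $\ell$. For bad $\xi$ the Jacobian is at most $C\Theta^{k-1}$. So the number $b(\ell)$ of bad critical points satisfies
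\begin{equation}\label{b}
\int b\,d\mu\le C\int_{\{\rho>R_0\}}\Theta^k<\infty .
\end{equation}

Suppose $x$ is a good critical point. By (a), it is the unique absolute minimum of $\rho$ on $\ell\cap S$, and $\ell$ meets $Q_R$ if and only if $R\ge\rho(x)$. In particular there is at most one good critical point, and its index is $0$. Hence almost every section has finitely many critical points beyond $R_0$, which proves the first assertion. By Morse theory, $g_R=\chi(\ell\cap S_R)-\chi(\ell\cap Q_R)$ satisfies
\begin{equation}\label{g}
g_R=g_{R_0}+b_R-e_R .
\end{equation}
Here $b_R$ is the sum of $(-1)^{\rm index}$ over the bad critical points with $\rho\le R$, so $|b_R|\le b$. The term $e_R$ is $0$ if $\ell$ has a good critical point, and is $\chi(\ell\cap Q_R)-\chi(\ell\cap Q_{R_0})$ otherwise. It is non-negative and non-decreasing in $R$.

\emph{Step 3: comparison of total curvatures.} Let $x_R(u)$, $x_R'(u)$ and $x_\infty(u)$ be the points where $x\cdot u$ is maximal on $Q_R$, $Q_R'$ and $\conv\overline S$, respectively. Put
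\[
I_R=\int_{\{\rho(x_R(u))<R\}}J(x_R(u),u)\,du,\qquad I_R'=\int_{\{\rho(x_R'(u))<R\}}J(x_R'(u),u)\,du,
\]
with $\rho=\infty$ on $M$. Let $\T_R$ be the part of $\T(S)$ over $\{\rho<R\}$. By (a), the good normals along $M_R$ contribute equally to $\T(S_R)$ and $\T(Q_R)$. By (b), none of them supports $Q_R'$. So Proposition \ref{compact}, Lemma \ref{hull} and \eqref{bad} give
\begin{align}
\frac12\int g_R\,d\mu&=\T_R-I_R-\chi(S)+1+O(\Theta_R),\label{one}\\
\frac12\int\big(\chi(\ell\cap Q_R')-\chi(\ell\cap Q)\big)\,d\mu&=I_R'+O(\Theta_R).\label{two}
\end{align}
The integrands of $I_R$ and $I_R'$ are bounded by $\sum_{(x,u)\in N^1S}J(x,u)$, whose integral is $O_n^{-1}\int_{N^1S}|\kappa|<\infty$. If $x_\infty(u)\in S$, the two integrands agree for large $R$. If $x_\infty(u)\in M$, the second one vanishes. The first one then tends to $0$, because $x_R(u)$ leaves every compact set and the series converges. Hence $I_R$ and $I_R'$ are bounded, and $I_R-I_R'\to0$.

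By \eqref{b}, \eqref{g} and \eqref{one}, the integrals of $e_R$ are bounded. By monotone convergence $e_\infty=\lim e_R$ is integrable, and so $g_R$ converges in $L^1$. The integrand of \eqref{two} also converges in $L^1$, by monotonicity. The increasing families $Q_R$ and $Q_R'$ have unions with the same closure, so $\chi(\ell\cap Q_R)$ and $\chi(\ell\cap Q_R')$ have the same limit for almost every $\ell$. Adding \eqref{one} and \eqref{two} and letting $R\to\infty$ proves the integrability and the formula.

\emph{Step 4: finiteness of $\N(M)$.} The planes which meet $Q_{R_0}$, or have $b>0$, or have $e_\infty=1$, form a set of finite measure. It suffices to show that almost every other $\ell$ meeting $Q$ is linked with $M$. Such a plane meets some $Q_R$, so $\rho|_{\ell\cap S}$ has a good critical point and no other critical point. If $k\ge3$, then $\ell\cap S$ has positive dimension and $\rho$ has no maximum on it. It is therefore not compact, and $\sigma$ meets $M$. If $k=2$, then $\ell$ meets the compact surface between $M_{R_0}$ and $M$ transversely at one interior point, and it does not link $M_{R_0}\subset Q_{R_0}$. So either $\sigma$ meets $M$, or it has odd linking number with some component of $M$.
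\end{proof}

\begin{remark}\rm
The exponent in iii) is optimal. Add to a totally geodesic $k$-plane a sequence of disjoint bumps, of fixed profile and with heights proportional to $j^{-1/k}$. Then $|A|\to0$ and $\int|A|^p<\infty$ for every $p>k$, but $\int|\kappa|=\infty$.
\end{remark}

\section{A M\"obius invariant energy for closed submanifolds}

\subsection{Renormalized measure of linked spheres}

Let $M\subset\RR^n$ be a closed $C^2$ submanifold of dimension $1\le m\le n-1$, not necessarily connected or orientable. Let $V_j(M)$ be its intrinsic volumes, so that $V_m(M)$ is the volume. For a compact set $D$ of positive reach, Federer's kinematic formula \cite{Fe} states that
\begin{equation}\label{kin}
\int\chi(M\cap gD)\,dg=\sum_{j=0}^m\binom nj^{-1}\frac{\omega_j\omega_{n-j}}{\omega_n}V_j(M)V_{n-j}(D),
\end{equation}
where $dg$ is the product of Lebesgue measure on translations and the probability measure on rotations. A disc of dimension $n-1$ and radius $r$ has $V_n=0$, and $V_{n-j}=\binom{n-1}{n-j}\frac{\omega_{n-1}}{\omega_{j-1}}r^{n-j}$ for $j\ge1$. By \eqref{coord} we get, integrating first for fixed $r$,
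\begin{equation}\label{G}
\int_{r>\e}\chi([\sigma]\cap M)\,d\mu=G(\e):=\sum_{j=1}^m\frac{c_jV_j(M)}{\e^j},\qquad c_j=\frac{\omega_j\,\omega_{n-j}}{\pi\,\omega_n\,\omega_{j-1}} .
\end{equation}

\begin{definition}\label{defE}\rm
The \emph{energy} of $M$ is
\[
\E(M)=\lim_{\e\to0}\Big(G(\e)-\int_{r>\e}\Lambda(\sigma,M)\,d\mu\Big).
\]
\end{definition}

\begin{theorem}\label{energy}
This limit exists and is finite, and
\begin{equation}\label{EN}
\E(M)=2-\chi(M)+\N(M).
\end{equation}
In particular $\E(f(M))=\E(M)$ for every M\"obius transformation $f$ with $\infty\notin f(M)$.
\end{theorem}
\begin{proof}
By \eqref{Aeuc}, the cylinder $S^T=M\times(0,T]$ in the half-space model has asymptotically geodesic ends on $M$. Hence $\N(M)<\infty$. By \eqref{N}, it remains to prove
\begin{equation}\label{steiner}
\lim_{\e\to0}\Big(G(\e)-\int_{r>\e}\chi(\ell\cap Q)\,d\mu\Big)=2-\chi(M).
\end{equation}
These integrals are finite, because $\sigma$ is split unless $[\sigma]$ meets the euclidean convex hull of $M$.

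For $r\le T$, vertical projection gives $\chi(\ell\cap S^T)=\chi([\sigma]\cap M)$ for almost every $\ell$. For $r>T$, the disc is replaced by the annulus with radii $\sqrt{r^2-T^2}$ and $r$. This annulus has $V_n=0$, and its other intrinsic volumes are $O(r^{n-1})$ for $T\geq1$. By \eqref{kin} and \eqref{G},
\[
\int_{r>\e}\chi(\ell\cap S^T)\,d\mu=G(\e)+O(1/T),
\]
and the last term does not depend on $\e<T$. By Theorem \ref{gb}, the limit in \eqref{steiner} exists and equals $2\T(S^T)-2\chi(M)+2+O(1/T)$.

The cylinder has $\kappa=0$ at interior points, since $A$ vanishes on vertical vectors. Along $M\times\{T\}$ the volume element is $T^{-m}dM$. The second fundamental form in the direction $\cos\theta\,\nu+\sin\theta\,e_{n+1}$ is $T\cos\theta\,A^{\rm euc}_\nu+\sin\theta\,\mathrm{Id}$. By the euclidean Gauss-Bonnet theorem,
\[
\lim_{T\to\infty}\T(S^T)=\frac1{O_n}\int_0^{\pi/2}\cos^{n-1}\theta\,d\theta\int_{N^1M}\det(-A_\nu^{\rm euc})=\frac{\chi(M)}2 .
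\]
This proves \eqref{steiner}.
\end{proof}

If $M$ is the ideal boundary of any $S$ as in Definition \ref{ends}, we take \eqref{EN} as the definition of $\E(M)$. Theorem \ref{gb} and \eqref{N} then give the formula in the shape it has in \cite{OS1}.

\begin{corollary}
If $S$ has asymptotically geodesic ends on $M$, then
\[
\T(S)=\chi(S)+\frac12\int\big(\chi(\ell\cap S)-\Lambda(\sigma,M)\big)\,d\mu-\frac{\E(M)+\chi(M)}2,
\]
and the integral converges absolutely.
\end{corollary}

\subsection{The sharp lower bound}

Following Banchoff \cite{Ba}, $M$ has the \emph{spherical two-piece property} if its intersection with every closed round ball of $\Sph^n$ is connected or empty. Round spheres have this property. By \cite{Ba}, the closed curves that have it are the circles, and the smooth closed surfaces in $\RR^3$ that have it are the round spheres and the ring cyclides of Dupin.

\begin{theorem}\label{bound}
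Every closed $C^2$ submanifold $M\subset\RR^n$ satisfies $\E(M)\ge2-\chi(M)$. Equality holds if and only if $M$ has the spherical two-piece property.
\end{theorem}
\begin{proof}
The inequality follows from \eqref{EN}, and equality means that $\N(M)=0$.

Suppose that $M$ has the property, so that it is connected, and let $\sigma$ not be linked with $M$. The angle around $\sigma$ lifts to a function $\vartheta:M\to\RR$, with image $[\alpha,\beta]$. Each closed interval of angles of length $\pi$ determines a closed ball whose boundary contains $\sigma$. If $\beta\ge\alpha+\pi$, the ball given by $[\alpha-\pi,\alpha]$ meets $M$ in the disjoint non-empty closed sets $\{\vartheta=\alpha\}$ and $\{\vartheta\ge\alpha+\pi\}\cap(\text{ball})$. This is impossible. So $\beta-\alpha<\pi$, one of these balls misses $M$, and $\sigma$ is split. Thus $\N(M)=0$.

Suppose now that $M\subset\Sph^n\subset\RR^{n+1}$ does not have the property. Then some set $M\cap\{x\cdot u\ge c\}$ is disconnected. After a small perturbation of $u$, the function $x\cdot u$ has two non-degenerate local maxima on $M$. Let $q$ be one with the smaller value. The quotient $(x-q)\cdot u/|x-q|^2$ is negative near $q$, so it attains a maximum $t\ge0$ on $M\setminus\{q\}$. On $\Sph^n$, the function
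\[
f(x)=(x-q)\cdot u-t|x-q|^2
\]
is the restriction of an affine function. It is non-positive on $M$, and its zero set in $M$ is $\{q\}\sqcup Z$, with $Z$ compact and non-empty. Take an affine function $g$ with $g(q)>0$ and $g<0$ on $Z$. For small $\e>0$, let $\ell=\{f=-\e,\ g=0\}$.

The function $g$ does not vanish on $M\cap\{f\ge-\e\}$. So the map $(f+\e,g)$ sends $M$ into the complement of the ray $[0,\infty)\times\{0\}$, and $\sigma$ is not linked with $M$. On the other hand, consider the triangle whose vertices are $q$, a point of $Z$, and a fixed point of $M$ where $f<0$. For small $\e$, the plane $\ell$ crosses its interior transversely, so $\sigma$ is not split. Both conditions persist for nearby planes, and hence $\N(M)>0$.
\end{proof}

\section{Weil-Petersson curves}

Let $K\subset\RR^n$ be a finite disjoint union of oriented rectifiable simple closed curves, parametrized by arc-length by $\gamma$. Following \cite{Bi}, we say that $K$ is \emph{Weil-Petersson} if $\gamma\in H^{3/2}$; that is, if on each component
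\begin{equation}\label{H32}
\iint\frac{|\gamma'(s)-\gamma'(s')|^2}{|s-s'|^2}\,ds\,ds'<\infty .
\end{equation}
Such a curve need not be $C^1$. We write $\#=\#([\sigma]\cap K)$, $\lambda=\lambda(\sigma,K)$ and $\Lambda=\Lambda(\sigma,K)$. Up to a constant factor, $d\mu=r^{-n-1}dr\,dc\,dH$, where $H$ is the hyperplane of $\sigma$, $dH$ is the invariant measure, and $c$ ranges over $H$. By Crofton's formula, $\int_{r>\e}\#\,d\mu=c_1L(K)/\e$, as for smooth curves. Since $\#\ge\Lambda$ almost everywhere, Definition \ref{defE} makes sense for $K$ and gives
\[
\E(K)=\int(\#-\Lambda)\,d\mu\in[0,\infty].
\]

\begin{theorem}\label{wp}
The following are equivalent:
\[
\text{\rm a) $K$ is Weil-Petersson,}\qquad\text{\rm b) }\int|\#-\lambda^2|\,d\mu<\infty,\qquad\text{\rm c) }\E(K)<\infty .
\]
If they hold, then $\E(K)=2+\N(K)$, and the limit
\[
E(K)=\frac{\pi^2}4\lim_{\e\to0}\Big(\frac{c_1L(K)}\e-\int_{r>\e}\lambda^2\,d\mu\Big)
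\]
exists. It is given by the absolutely convergent integrals
\begin{equation}\label{Ewp}
E(K)=-\frac12\int_{K\times K}\cos\tau\sin\theta_p\sin\theta_q\frac{dpdq}{|q-p|^2}=\frac{\pi^2}2+\frac{\pi^2}4\int\big(\chi(\ell\cap Q)-\lambda^2\big)\,d\mu .
\end{equation}
In particular $E(K)$ is M\"obius invariant.
\end{theorem}

For $n=3$ we have $c_1=3/(2\pi)$, and $E(K)$ is the functional \eqref{os}. The theorem will follow from three propositions. In them we use the identity
\begin{equation}\label{chord}
l^2-|\gamma(s+l)-\gamma(s)|^2=\frac12\iint_{[s,s+l]^2}|\gamma'(a)-\gamma'(b)|^2\,da\,db .
\end{equation}

\subsection{Necessity of the regularity}

The next proof measures the excess of arcs over their chords, as does the characterization by inscribed polygons in \cite{Bi}.

\begin{proposition}\label{nec}
If $\mu\{\#=2\}<\infty$, then $K$ is Weil-Petersson.
\end{proposition}
\begin{proof}
Almost every hyperplane $H$ meets $K$ transversely at finitely many points $x_i$. Let $x_{i'}$ be a nearest one to $x_i$, and let $d_i=|x_i-x_{i'}|$. Two points with the same nearest neighbor subtend an angle of at least $\pi/3$ at it. So the map $i\mapsto i'$ is at most $k_n$ to one, with $k_n$ depending only on $n$. The indices with $d_{i'}<d_i/(2k_n)$ therefore contribute at most half of $\sum_i1/d_i$.

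For any other index $i$, each remaining point $z$ satisfies $|z-x_i|\ge d_i$ and $|z-x_{i'}|\ge d_i/(2k_n)$. Its distance to the disc with diameter $x_ix_{i'}$ is then at least $d_i/C$. So the discs of $H$ that contain $x_i$, $x_{i'}$ and no other point have measure at least $1/(Cd_i)$ for $r^{-n-1}dr\,dc$. Each disc arises from at most two indices. Hence
\[
\int\sum_i\frac1{d_i}\,dH\le C\mu\{\#=2\}<\infty .
\]
Consider an arc $\gamma([s,s+l])$. A generic hyperplane that meets it exactly once also meets its chord. If it meets the arc more than once, then $d_i\le l$ at every intersection point. By Crofton's formula,
\[
l-|\gamma(s+l)-\gamma(s)|\le C\int\#\{i: x_i\in\gamma([s,s+l]),\ d_i\le l\}\,dH .
\]
We integrate against $l^{-3}ds\,dl$, for $l$ up to half the length of the component. The right hand side gives at most $C\int\sum_id_i^{-1}\,dH$. By \eqref{chord}, the left hand side gives at least
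\[
\frac14\iint l^{-4}\iint_{[s,s+l]^2}|\gamma'(a)-\gamma'(b)|^2\,da\,db\;ds\,dl .
\]
This bounds a constant multiple of the part of \eqref{H32} near the diagonal.
\end{proof}

\subsection{Expression as a double integral}

The following computation is that of \cite{OS1,Poh}, carried out in $\RR^n$ and with the weaker regularity.

\begin{proposition}\label{double}
If $K$ is Weil-Petersson, then $\int\#(\#-1)\,d\mu<\infty$, and
\[
\int(\#-\lambda^2)\,d\mu=-C_n\int_{K\times K}\cos\tau\sin\theta_p\sin\theta_q\frac{dpdq}{|q-p|^2},
\]
where the right hand side converges absolutely and $C_n$ depends only on $n$.
\end{proposition}
\begin{proof}
By \eqref{H32} and \eqref{chord}, the ratio of chord to arc tends uniformly to $1$ on short arcs. For $p=\gamma(s)$ and $q=\gamma(s+l)$ with $l>0$ small, it follows that
\[
\sin^2\theta_p\le\frac Cl\int_0^l|\gamma'(s+a)-\gamma'(s)|^2\,da,
\]
and similarly in the other direction. By Fubini's theorem and \eqref{H32}, $\sin^2\theta_p/|q-p|^2$ is integrable on $K\times K$. Hence so is $\sin\theta_p\sin\theta_q/|q-p|^2$.

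Let $t_p$ be the unit tangent at $p$, and let $u$ be the normal of $H$. Then $\#-\lambda^2$ is minus the sum of $\operatorname{sign}((t_p\cdot u)(t_q\cdot u))$ over the ordered pairs of distinct points $p,q\in[\sigma]\cap K$. The number of such pairs is $\#(\#-1)$. By scaling, the discs of $H$ containing $p$ and $q$ have measure $C/|q-p|$. If we describe $H$ by $p$, $q$ and $u\perp q-p$, then
\[
dH=C\,|(t_p\cdot u)(t_q\cdot u)|\,\frac{dp\,dq\,du}{|q-p|}.
\]
The mean over $u$ of $(t_p\cdot u)(t_q\cdot u)$ is $\cos\tau\sin\theta_p\sin\theta_q/(n-1)$, and its absolute value is always at most $\sin\theta_p\sin\theta_q$. The area formula gives both assertions.
\end{proof}

\subsection{M\"obius invariance and the Gauss-Bonnet formula}

\begin{proposition}\label{limit}
If $K$ is Weil-Petersson, then $\N(K)<\infty$ and
\[
\lim_{\e\to0}\Big(\frac{c_1L(K)}\e-\int_{r>\e}\chi(\ell\cap Q)\,d\mu\Big)=2 .
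\]
\end{proposition}
\begin{proof}
Write $L=L(K)$. Let $\varphi$ be a smooth probability density supported in $[-1,1]$, and put
\[
\gamma_t(s)=\int\gamma(s-ty)\varphi(y)\,dy,\qquad\beta(s,t)^2=\frac1{t^2}\iint_{[s-t,s+t]^2}|\gamma'(a)-\gamma'(b)|^2\,da\,db .
\]
We take $\varphi$ even. By \eqref{H32}, $\beta\to0$ uniformly as $t\to0$, and $\iint\beta^2t^{-2}\,ds\,dt<\infty$ for $t$ small. Next, $\partial_t\gamma_t$, and $t$ times each second derivative of $\gamma_t(s)$, are averages of $\gamma'$ at scale $t$ against kernels of mean zero. So they are $O(\beta)$. As in \eqref{chord}, $|\gamma_t'|=1+O(\beta^2)$.

For small $T$, the map $F(s,t)=(\gamma_t(s),t)$, $0<t\le T$, thus parametrizes a union $S$ of immersed annuli in the half-space model. By \eqref{Aeuc}, $|A|\le C\beta$, and $S$ has asymptotically geodesic ends on $K$. Theorem \ref{gb} gives $\N(K)<\infty$ and
\[
\int\big(\#(\ell\cap S)-\chi(\ell\cap Q)\big)\,d\mu=2\T(S)+2 .
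\]
It remains to show that
\begin{equation}\label{goal}
\lim_{\e\to0}\Big(\int_{r>\e}\#(\ell\cap S)\,d\mu-\frac{c_1L}\e\Big)=2\T(S).
\end{equation}

Write $\zeta=\partial_sF\w\partial_tF=|\gamma_t'|\,e\w(e_{n+1}+b)$, where $e$ is the unit tangent of $\gamma_t$, and $b$ is horizontal, orthogonal to $e$, and $O(\beta)$. Then $|\zeta|=1+O(\beta^2)$.

We first compute $\T(S)$. A boundary curve of a surface contributes $\frac1{2\pi}\int k_g$ to $\T$, where $k_g$ is its geodesic curvature. Crofton's formula reads $\int\#(\ell\cap X)\,d\mu=\operatorname{Area}(X)/\pi$; the constant is found by applying Proposition \ref{compact} to a totally geodesic disc. The curve $\{t=\e\}$ has hyperbolic curvature vector $e_{n+1}+\e\vec k$, where $\vec k$ is its euclidean curvature vector. The latter is horizontal, and $\e|\vec k|=O(\beta)$. The inner conormal in $S\cap\{t\ge\e\}$ is $(e_{n+1}+b)/\sqrt{1+|b|^2}$. Hence $k_g=1+O(\beta^2)$, and
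\[
\int_{\{t=\e\}}k_g=\frac L\e+O\Big(\frac1\e\int\beta(s,\e)^2\,ds\Big).
\]
The error tends to $0$ along some sequence $\e\to0$. Applying Proposition \ref{compact} to $S\cap\{t\ge\e\}$ and passing to the limit,
\begin{equation}\label{TS}
2\T(S)=\frac1\pi\iint(|\zeta|-1)\,\frac{ds\,dt}{t^2}-\frac L{\pi T}.
\end{equation}

On the other hand, by \eqref{mu} and the area formula,
\[
\int_{r>\e}\#(\ell\cap S)\,d\mu=\frac1\pi\iint\Psi_{\e/t}(\zeta)\,\frac{ds\,dt}{t^2}.
\]
Here $\Psi_\delta(\zeta)$ is the integral of $|\ell^\perp\cdot\zeta|$ over the planes through the point $(0,1)$ with $r>\delta$, and $\ell^\perp$ is a unit normal bivector. It is normalized so that $\Psi_\delta(\zeta)=|\zeta|$ for $\delta<1$. Put $\psi(\delta)=\Psi_\delta(e\w e_{n+1})\le1$. By reflection, $\Psi_\delta(e\w(e_{n+1}+b))$ is even in $b$. The expression $\frac12(|X+Y|+|X-Y|)-|X|$ is never negative, so its integral over the planes with $r>\delta$ is at most its integral over all planes. This gives
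\[
0\le\Psi_\delta(e\w(e_{n+1}+b))-\psi(\delta)\le\sqrt{1+|b|^2}-1 .
\]
Hence $\Psi_{\e/t}(\zeta)-\psi(\e/t)$ is $O(\beta^2)$ uniformly in $\e$, and it equals $|\zeta|-1$ for $\e<t$. The same area formula for a full vertical cylinder gives $\frac1\pi\int_0^\infty\psi(\e/t)t^{-2}\,dt=c_1/\e$. The part $t>T$ of this integral is $1/(\pi T)$ when $\e<T$. Now dominated convergence and \eqref{TS} yield \eqref{goal}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{wp}.}
Where $\#=2$ we have $|\#-\lambda^2|=2$ and $\#-\Lambda\ge1$. So each of b) and c) implies a), by Proposition \ref{nec}. Almost everywhere, both $|\#-\lambda^2|$ and $\#-\Lambda$ are at most $\#(\#-1)$. So a) implies b) and c), by Proposition \ref{double}.

Assume that these conditions hold. Then $E(K)=\frac{\pi^2}4\int(\#-\lambda^2)\,d\mu$, and $\lambda^2-\Lambda$ is integrable. Proposition \ref{limit} and \eqref{N} give $\E(K)=2+\N(K)$, as well as the last expression in \eqref{Ewp}. The double integral is given by Proposition \ref{double}, up to the value of $C_n$. For the unit circle, $\lambda^2=\Lambda$ and $\N=0$, so $E=\pi^2/2$. The integrand of the double integral is then constant and equal to $-1/4$. This fixes the factor $-1/2$.
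\hfill$\Box$\par\medskip

Combining Theorem \ref{gb} with \eqref{Ewp} we obtain the following.

\begin{corollary}\label{gbwp}
Let $S$ be a surface in $\HH^{n+1}$ with asymptotically geodesic ends on a Weil-Petersson curve $K$. Then
\[
\T(S)=\chi(S)+\frac12\int\big(\#(\ell\cap S)-\lambda^2(\sigma,K)\big)\,d\mu-\frac2{\pi^2}E(K),
\]
and the integral converges absolutely.
\end{corollary}

\begin{remark}\rm
For cone-like ends and $n=2,3$, multiplying by $2\pi$ gives the Gauss-Bonnet formulas of \cite{So2,OS1}. In the first arXiv version of \cite{OS1}, the coefficient of $E(K)$ for $n=3$ is printed as $2/\pi$. A totally geodesic disc confirms the value $4/\pi$ found here.
\end{remark}

\end{document}
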